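\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sch}{\mathscr S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Rigidity of Nilpotent Coorbit Spaces]{Rigidity of the Coorbit Spaces\\ of Nilpotent Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a weighted $L^{p,q}$-coorbit space of a square-integrable representation of a nilpotent Lie group, realised by polynomial differential operators on $\R^d$, determines the represented group of operators whenever $p\neq2$. This gives a complete classification of these spaces and confirms, for such realisations, a statement suggested by Gr\"ochenig. For $p=2\neq q$ and weights depending on the outer variable, we show that the spaces are classified by a quotient of the group and its action. None of these spaces is a Besov space. The novelty theorem of Fischer, Rottensteiner and Ruzhansky for the Dynin-Folland group is thereby extended to all nilpotent groups, outside the Hilbert space case.
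\end{abstract}

\maketitle

\section{Introduction}

Feichtinger's modulation spaces \cite{Fe} are the coorbit spaces, in the sense of Feichtinger and Gr\"ochenig \cite{FG}, of the Schr\"odinger representation of the Heisenberg group. Every other square-integrable irreducible representation of a nilpotent Lie group also produces a family of function spaces on some $\R^d$. Fischer, Rottensteiner and Ruzhansky \cite[Thm.~7.6]{FRR} were the first to prove that such a family can be new: the spaces $E^{p,q}_s(\R^{2n+1})$ attached to the Dynin-Folland group differ from the modulation spaces and from the Besov spaces.

Two questions then arise. Which representations give new spaces? And when do two representations give the same space? Gr\"ochenig \cite{Gr21} found a shorter proof of the distinctness from modulation spaces, and he separated the spaces of some groups of dimensions $5$ and $6$ by computing the action of chirps. In his introduction he suggested that two representations have the same coorbit spaces only if the groups, taken modulo the kernels, are isomorphic, and he left this for later work. We know of no result on it beyond particular groups.

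We answer both questions for \emph{polynomial} representations, that is, for realisations on $L^2(\R^d)$ whose infinitesimal generators generate the algebra of differential operators with polynomial coefficients. All the standard realisations of Kirillov's theory and their Fourier conjugates are of this kind. Let $\pi$ and $\sigma$ be polynomial representations of $\tilde G$ and $\tilde H$. Our main result, Theorem~\ref{main}, states that for $p\neq2$, any $q$, any polynomially moderate weight $v$ and \emph{any} admissible solid function space $Y$,
\[
\Co_\pi(L^{p,q}_v)=\Co_\sigma(Y)\quad\Longrightarrow\quad \pi(\tilde G)=\sigma(\tilde H).
\]
Thus the two groups are not merely isomorphic modulo the kernels: they act by the same operators. If $Y$ is a mixed-norm space too, then the exponents, the splitting of the variables and the weights must also agree, and these conditions are sufficient. Theorem~\ref{two} gives the classification for $p=2\neq q$, and Theorem~\ref{besov} excludes the Besov spaces.

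Neither $p\neq2$ nor the hypothesis on the realisation can be dropped from Theorem~\ref{main}; see Remark~\ref{sharp}. We do not classify the weighted Hilbert spaces $p=q=2$, and for $p=2\neq q$ we treat weights which depend only on the outer variable, as in \cite{FRR}.

The proof compares the two representations near infinity. If they do not match, a limit of rescaled differential operators generates a unitary flow which leaves the moduli of the $\sigma$-coefficients asymptotically unchanged, while it moves the $\pi$-coefficients off to infinity. Square function estimates show that this forces $p=2$. Let us point out where some of the ideas come from. Separating coorbit spaces by means of one-parameter groups is due to Gr\"ochenig \cite{Gr21}. Our square functions play the role of Khintchine's inequality in Voigtlaender's necessary conditions \cite{Vo}, on which \cite{FRR} relies. The symbol map of Section~\ref{obs} is the usual symmetrisation map; compare Pedersen \cite{Pe}. Classifications by coarse geometry are available for decomposition spaces and wavelet coorbit spaces \cite{BL,FK}, but we need no description by decomposition spaces.

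In Section~\ref{spaces} we define the spaces and estimate some square functions. Section~\ref{obs} contains the algebraic tools, and Section~\ref{infty} the analytic core of the argument. The main theorems are proved in Section~\ref{class}.

\medskip
\noindent\textbf{Convention.}
We write $\Sch=\Sch(\R^d)$ with $d\ge1$. The pairing of $\Sch'$ and $\Sch$ extends the inner product of $L^2(\R^d)$, and $g\in\Sch$ is a fixed window with $\|g\|_2=1$. All exponents lie in $[1,\infty]$. On a simply connected nilpotent group, polynomials refer to exponential coordinates and $\jb{x}:=1+|\log x|$.

\section{The Coorbit Spaces of Polynomial Representations}\label{spaces}

This section fixes the setting and explains how the exponents of a mixed norm can be read off from square functions.

\subsection{Polynomial Representations}

Let $\A$ be the algebra of differential operators on $\R^d$ with polynomial coefficients. The seminorms $\|cf\|_2$, $c\in\A$, define the topology of $\Sch$.

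\begin{dfn}
Let $\pi$ be an irreducible unitary representation on $L^2(\R^d)$ of a connected, simply connected nilpotent Lie group $\tilde G$, square-integrable modulo its projective kernel $\pi^{-1}(\T I)$. We call $\pi$ \emph{polynomial} if its space of smooth vectors is $\Sch$ and $d\pi$ maps the complexified enveloping algebra onto $\A$.
\end{dfn}

By Kirillov's theorem \cite[Thm.~4.1.1, Cor.~4.1.2]{CG}, the last two conditions hold for the realisation given by any polarisation and any weak Malcev basis through it. They are preserved under conjugation by the Fourier transform.

The \emph{phase space} $G$ of $\pi$ is the quotient of $\tilde G$ by the projective kernel; it is a simply connected nilpotent group. By means of a smooth section we regard $\pi$ as a projective representation of $G$. We put
\[
\G_\pi:=\pi(\tilde G)=\T\,\pi(G)\cong\tilde G/\ker\pi,\qquad \mathfrak g_\pi:=d\pi(\tilde{\mathfrak g})\subset\A .
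\]
The centre of $\mathfrak g_\pi$ is $i\R I$. Square-integrability means that the hyperplane $\mathcal O=\{\xi\in\mathfrak g_\pi^*:\xi(iI)=1\}$ is a single coadjoint orbit, on which $G$ acts simply transitively. The orbit map $G\to\mathcal O$ and its inverse are polynomial. See \cite{MW} and \cite[Thms.~3.1.4, 4.5.2]{CG}.

Let $V_hf(x):=\langle f,\pi(x)h\rangle$ for $f\in\Sch'$ and $h\in\Sch$. We normalise the Haar measure so that
\begin{equation}\label{orth}
\int_G V_hf\,\overline{V_{h'}f'}\,dx=\langle f,f'\rangle\langle h',h\rangle\qquad(f,f'\in L^2).
\end{equation}
For $f\in\Sch$ the function $V_hf$ decreases rapidly, with bounds given by Schwartz seminorms of $f$; see \cite[Thm.~4.5.11]{CG} or Lemma~\ref{mult} below. The operator $V_g^*F:=\int F(x)\pi(x)g\,dx$ satisfies
\begin{equation}\label{repr}
V_g^*V_g=\mathrm{id}\ \text{ on }\Sch',\qquad |V_hV_g^*F|\le|F|*|V_hg|.
\end{equation}
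Throughout, $\sigma$ is a second polynomial representation on $L^2(\R^d)$, with phase space $H$. Objects attached to it carry the index $\sigma$.

\subsection{The Spaces}

We call a solid Banach function space $Y$ on $G$ \emph{admissible} if, for some $s\geq 0$, it embeds continuously in $L^1(\jb x^{-s}dx)$ and $\|F*k\|_Y\le C\|F\|_Y\int|k(x)|\jb x^s dx$. Its coorbit is
\[
\Co_\pi(Y):=\{f\in\Sch':V_gf\in Y\}.
\]
By \eqref{repr} this is a Banach space, continuously embedded in $\Sch'$ and independent of $g$, and the maps $V_h:\Co_\pi(Y)\to Y$ and $V_g^*:Y\to\Co_\pi(Y)$ are bounded (cf.~\cite{FG}). Equal coorbit spaces have equivalent norms, by the closed graph theorem.

A \emph{weight} is a continuous function $v>0$ on $G$ with $v(xz)\le Cv(x)\jb z^s$ for some $C,s$. Let $N$ be a connected normal subgroup of $G$, and write $\dot x=xN$. We set
\[
\gamma[F](\dot x):=\|F(x\,\cdot)\|_{L^p(N)},\qquad \|F\|_{L^{p,q}_v}:=\|\gamma[vF]\|_{L^q(G/N)} .
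\]
The space $L^{p,q}_v=L^{p,q}_v(G,N)$ is admissible. It is a weighted Lebesgue space if $p=q$ or if $N$ is $\{e\}$ or $G$. Without loss of generality we therefore always assume that
\begin{equation}\label{norm}
N\neq\{e\},\qquad\text{and}\qquad N=G\iff p=q .
\end{equation}
We write $\X:=\Co_\pi(L^{p,q}_v(G,N))$. Since $|V_g\pi(x)f|(xz)=|V_gf|(z)$, there is a continuous seminorm $|\cdot|_0$ on $\Sch$ with
\begin{equation}\label{shift}
\|\pi(x)f\|_\X\le v(x)|f|_0,\qquad \|\pi(x)g\|_\X\asymp v(x).
\end{equation}

Conjugations preserve the Haar measure of $N$. Hence \eqref{repr} and the inequalities of Minkowski and Young give, for every weight $u$ and every $h\in\Sch$,
\begin{equation}\label{emb}
\gamma[uV_hf]\le\gamma[uV_gf]*k_h,\qquad
\|V_hf\|_{L^{p,q_2}_u}\le C_h\|V_gf\|_{L^{p,q_1}_u}\quad(q_1\le q_2),
\end{equation}
where $k_h$ decreases rapidly on $G/N$.

\begin{rem}\label{bump}
Suppose that $\gamma\geq0$ on $G/N$ satisfies $\|\gamma\|_2\ge c$ and $\gamma\le C_M\jb\cdot^{-M}$ for all $M$. If $C^{-1}\jb\cdot^{-s}\le u\le C\jb\cdot^s$, then $\|u\gamma\|_q\asymp1$, with constants depending only on these bounds. Indeed, a fixed compact set carries half of $\int\gamma^2$, and so the integral of $\gamma$ over this set is bounded below.
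\end{rem}

\subsection{Square Functions}

We shall use Krivine's form of Grothendieck's inequality \cite[Thm.~1.f.14]{LT}: every bounded operator $T$ between Banach lattices satisfies
\begin{equation}\label{kriv}
\Big\|\Big(\sum_{k=1}^K|TF_k|^2\Big)^{1/2}\Big\|\le C\|T\|\,\Big\|\Big(\sum_{k=1}^K|F_k|^2\Big)^{1/2}\Big\|
\end{equation}
with an absolute constant $C$. The complex case follows by taking real and imaginary parts. If $\Co_\pi(Y)=\Co_\sigma(Y')$, we can apply this to $V_g^\sigma V_g^*$ and to $V_g(V_g^\sigma)^*$. We obtain, uniformly in $K$,
\begin{equation}\label{sqeq}
\Big\|\Big(\sum_{k=1}^K|V_gf_k|^2\Big)^{1/2}\Big\|_Y\asymp\Big\|\Big(\sum_{k=1}^K|V^\sigma_gf_k|^2\Big)^{1/2}\Big\|_{Y'} .
\end{equation}

\begin{dfn}
A sequence $(F_m)$ of rapidly decreasing continuous functions on $G$ is called
\begin{itemize}
\item \emph{longitudinal} if $F_m\to0$ locally uniformly, $\|F_m\|_{L^{p,1}}\ge c>0$, and $\gamma[F_m]\le C_M\jb\cdot^{-M}$ for all $M$, uniformly in $m$;
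\item \emph{transversal} if $\|F_m\|_{L^{p,q}}\asymp1$ and $\|1_\Sigma F_m\|_{L^{p,q}}\to0$ for every compact set $\Sigma\subset G/N$.
\end{itemize}
\end{dfn}

\begin{lem}\label{block}
Let the sequences $(F^k_m)_m$, $k=1,2,\dots$, be all longitudinal, respectively all transversal, with constants independent of $k$. If $m_1<\dots<m_K$ increase sufficiently fast, then
\[
\Big\|\Big(\sum_{k=1}^K|F^k_{m_k}|^2\Big)^{1/2}\Big\|_{L^{p,q}}\asymp K^{1/p},\quad\text{respectively}\quad\asymp K^{1/q},
\]
with constants independent of $K$.
\end{lem}

\begin{proof}
In the transversal case we choose the $m_k$ one after the other. Up to arbitrarily small errors in $L^{p,q}$, the functions $F^k_{m_k}$ can then be cut off to sets with disjoint images in $G/N$, and the claim follows.

In the longitudinal case they can likewise be cut off to disjoint compact subsets of $G$, with arbitrarily small errors in $L^{p,q}$ and $L^{p,1}$. Let $\gamma_k$ be the fibre norms of the truncated functions. The fibre norm of their square function is $\|(\gamma_k)_k\|_{\ell^p}$, and
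\[
K^{1/p-1}\sum_k\gamma_k\le\|(\gamma_k)_k\|_{\ell^p}\le C_MK^{1/p}\jb\cdot^{-M}.
\]
The second inequality gives the upper bound. The first gives the lower bound, since each $\gamma_k$ has integral at least $c/2$ over a fixed compact set.
\end{proof}

For a weight $u$ and $0\ne f\in\Sch$, consider the sequence
\begin{equation}\label{example}
F_m=u\,V_g(\pi(z_m)f)/u(z_m).
\end{equation}
Its modulus at $x$ lies between $C^{\mp1}\jb{z_m^{-1}x}^{\mp s}|V_gf(z_m^{-1}x)|$. It is therefore longitudinal if $z_m\to\infty$ within $N$, and transversal if $\dot z_m\to\infty$. In particular, let $z\ne e$, let the $m_k$ increase fast, and put $f_k=\pi(z^{m_k})g/v(z^{m_k})$. Then
\begin{equation}\label{expo}
\Big\|\Big(\sum_{k=1}^K|V_gf_k|^2\Big)^{1/2}\Big\|_{L^{p,q}_v}\asymp
\begin{cases}K^{1/p}&\text{if }z\in N,\\ K^{1/q}&\text{if }z\notin N.\end{cases}
\end{equation}

\section{The Algebra of Observables}\label{obs}

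Here we identify $\A$ with the space $\Pol(G)$ of polynomials on phase space, and we study the elements of $\A$ which arise as leading terms at infinity.

\subsection{Symbols}

\begin{lem}\label{op}
There is a linear bijection $\Op:\Pol(G)\to\A$ with $\Op(1)=I$, $\Op(\bar\psi)=\Op(\psi)^*$ and
\[
\pi(x)^{-1}\Op(\psi)\pi(x)=\Op(\psi(x\,\cdot)).
\]
\end{lem}

\begin{proof}
Identify $G$ with $\mathcal O$. Each $Z\in\mathfrak g_\pi$ defines the function $\tilde Z(\xi)=\xi(Z)$ on $\mathcal O$. Let $\Op(\tilde Z_1\cdots\tilde Z_k)$ be the symmetrised product of $-iZ_1,\dots,-iZ_k$. This respects the relation $\widetilde{iI}=1$ which defines $\mathcal O$, and it has the three stated properties. It is onto by the Poincar\'e-Birkhoff-Witt theorem. Its kernel is invariant under left translations, which act locally unipotently on $\Pol(G)$. A non-zero kernel would thus contain a non-zero constant, which is impossible.
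\end{proof}

Consequently $x\mapsto\pi(x)^{-1}c\,\pi(x)$ is a polynomial map into a finite-dimensional subspace of $\A$, and it is constant only if $c$ is scalar. Moreover,
\[
\A_N:=\Op(\Pol(G/N))
\]
is the commutant of $\pi(N)$ in $\A$. It is a $*$-subalgebra, invariant under conjugation by $\pi(G)$. The lemma also shows that
\begin{equation}\label{copr}
\psi(xz)=\sum_i\psi_i(x)\chi_i(z)\quad\Longrightarrow\quad V_h(\Op(\psi)f)=\sum_i\psi_i\,V_{\Op(\chi_i)^*h}f .
\end{equation}

\begin{lem}\label{mult}
Let $h\in\Sch$, $c\in\A_N$ and $\psi\in\Pol(G/N)$. There are finite expansions
\[
V_h(cf)=\sum_i\psi_iV_{h_i}f,\qquad \psi\,V_hf=\sum_iV_{h_i'}(c_if)\qquad(f\in\Sch'),
\]
with $\psi_i\in\Pol(G/N)$, $c_i\in\A_N$ and $h_i,h_i'\in\Sch$ independent of $f$.
\end{lem}

\begin{proof}
The first expansion is \eqref{copr}. The right translates of $\psi$ span a finite-dimensional subspace of $\Pol(G/N)$, on which $G$ acts unipotently. This subspace has a basis with $\psi_k(xz)=\psi_k(x)+\sum_{i<k}\psi_i(x)\chi_{ik}(z)$. By \eqref{copr},
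\[
\psi_kV_hf=V_h(\Op(\psi_k)f)-\sum_{i<k}\psi_iV_{\Op(\chi_{ik})^*h}f,
\]
and the second expansion follows by induction on $k$.
\end{proof}

Take $\psi=(1+|\log\dot x|^2)^M$ and apply \eqref{emb} with $q_2=\infty$. This gives, for every $M$, finitely many $c_i\in\A_N$ such that
\begin{equation}\label{loc}
\gamma[uV_gf](\dot x)\le C\jb{\dot x}^{-M}\sum_i\|V_g(c_if)\|_{L^{p,q}_u}\qquad(f\in\Sch').
\end{equation}
For $p=q=2$ and $u=1$ the norms on the right are $\|c_if\|_2$. Neither \eqref{emb} nor \eqref{loc} uses the normalisation \eqref{norm}.

We next introduce coordinates, stated for $\sigma$ because they will be used there. Choose connected normal subgroups $H=H_0\supset H_1\supset\dots\supset H_m=\{e\}$ with $\dim H/H_j=j$. The chain can be made to pass through any given connected normal subgroup. Pick $Z_j\in\mathfrak h_{j-1}\setminus\mathfrak h_j$, and let $\eta_1,\dots,\eta_m$ be the corresponding exponential coordinates. By the Baker-Campbell-Hausdorff formula,
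\begin{equation}\label{bch}
\eta_j(yz)=\eta_j(y)+\eta_j(z)+P_j(y,z),
\end{equation}
where $P_j$ is a polynomial in the $\eta_i(y),\eta_i(z)$ with $i<j$, which vanishes if $y$ or $z$ lies in $H_{j-1}$. Put $B_j:=\Op_\sigma(\eta_j)$ and $\B_j:=\A^\sigma_{H_j}$, so that $\B_0=\C I$ and $\B_m=\A$.

\begin{lem}\label{flag}
The algebra $\B_j$ is generated by $\B_{j-1}$ and $B_j$. Furthermore, there are finitely many $c_i\in\B_{j-1}$ and $h_i\in\Sch$ such that
\[
V^\sigma_g(B_jf)=\eta_jV^\sigma_gf+\sum_iV^\sigma_{h_i}(c_if)\qquad(f\in\Sch').
\]
\end{lem}

\begin{proof}
Differentiating $\sigma(\exp tZ_j)^{-1}c\,\sigma(\exp tZ_j)$ at $t=0$ defines a derivation $\delta$ of $\B_j$, which acts on symbols as $\partial/\partial\eta_j$. It is locally nilpotent with kernel $\B_{j-1}$, and $\delta B_j=I$. If $\delta^{k+1}c=0$, then $c-(\delta^kc)B_j^k/k!$ is annihilated by $\delta^k$. Induction on $k$ proves the first claim. The second follows from \eqref{bch}, \eqref{copr} and Lemma~\ref{mult}.
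\end{proof}

\subsection{Leading Coefficients}

\begin{lem}\label{generic}
There is a sequence $(x_n)$ in $G$ with the following property. For every non-zero polynomial map $b$ from $G$ to a finite-dimensional space, there are a vector $a\ne0$ and numbers $s_n\ge1$ such that
\[
b(x_nz)/s_n\to a\qquad\text{for all }z\in G.
\]
If $b$ is not constant, then $s_n\to\infty$.
\end{lem}

\begin{proof}
Take coordinates $t_j$ on $G$ as in \eqref{bch}, and define $x_n$ by $t_j(x_n)=\exp(n^j)$. Then $t_j(x_nz)/t_j(x_n)\to1$ by \eqref{bch}. Distinct monomials $t^\alpha$ have different orders of growth along $(x_n)$. Let $t^\alpha$ be the fastest growing monomial which occurs in $b$, let $a$ be its coefficient, and put $s_n=t^\alpha(x_n)$.
\end{proof}

We call $a$ the \emph{leading coefficient} of $b$.

\subsection{Character Observables}

A \emph{character observable} is a symmetric, non-scalar element $a\in\A$ such that
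\begin{equation}\label{char}
\pi(z)^{-1}a\,\pi(z)=a+\chi(z)I\qquad(z\in G)
\end{equation}
for some function $\chi$. Then $\chi:G\to\R$ is a non-zero continuous homomorphism.

\begin{lem}\label{flow}
A character observable $a$ is essentially self-adjoint on $\Sch$. The group $U_t=e^{ita}$ has the following properties.
\begin{itemize}
\item[(i)] For $f\in\Sch$, the map $t\mapsto U_tf$ is a $C^1$ curve in $\Sch$.
\item[(ii)] For $c\in\A_N$, the operator $U_t^{-1}cU_t$ is a polynomial in $t$ with coefficients in $\A_N$. It is constant if and only if $[a,c]=0$.
\item[(iii)] For $f,f'\in\Sch$ and all $M$ we have $\langle U_tf,f'\rangle=O(|t|^{-M})$.
\end{itemize}
\end{lem}

\begin{proof}
Let $f\in L^2$ satisfy $af=\pm if$ as a distribution. By \eqref{char} we have $\pm iV_gf=V_{ag}f+\chi V_gf$, so that $\pm|V_gf|^2=\mathrm{Im}(V_{ag}f\,\overline{V_gf})$. By \eqref{orth} the integral of the right-hand side is $\mathrm{Im}(\|f\|_2^2\langle g,ag\rangle)=0$. Hence $f=0$, and $a$ is essentially self-adjoint.

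Now \eqref{char} passes to the closure of $a$ and gives $U_t^{-1}\pi(z)U_t=e^{-it\chi(z)}\pi(z)$. Thus $U_t$ preserves the smooth vectors, and
\begin{equation}\label{comm}
U_t^{-1}ZU_t=Z-it\,d\chi(Z)I\qquad(Z\in\mathfrak g_\pi).
\end{equation}
Since $\mathfrak g_\pi$ generates $\A$, the operator $c(t):=U_t^{-1}cU_t$ is polynomial in $t$ for all $c\in\A$. Each curve $cU_tf=U_tc(t)f$ is therefore $C^1$ in $L^2$, which proves (i). The coefficients of $c(t)$ are $(-i\,\mathrm{ad}\,a)^kc/k!$, and $\mathrm{ad}\,a$ preserves $\A_N$ by \eqref{char}. This proves (ii). Finally, choose $Z$ with $d\chi(Z)=1$. Then \eqref{comm} gives $it\langle U_tf,f'\rangle=\langle U_tZf,f'\rangle+\langle U_tf,Zf'\rangle$, and (iii) follows by iteration.
\end{proof}

\section{The Coorbit Norm at Infinity}\label{infty}

In this section we prove the proposition from which all our distinctness results follow. Roughly speaking, it says that a character observable cannot become a multiplication operator in a second lattice description of $\X$, unless the exponent $2$ is involved.

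Replacing $v$ by its right convolution with a smooth bump function, which is an equivalent weight, we may assume that the functions $v(x\,\cdot)/v(x)$, $x\in G$, are locally equicontinuous. After passing to a subsequence in Lemma~\ref{generic}, the functions $v(x_n\,\cdot)/v(x_n)$ converge locally uniformly to a weight $u$. If $v$ is $N$-invariant, so is $u$. For $f_1,\dots,f_K\in\Sch$ we put
\[
\Lambda(f_1,\dots,f_K):=\Big\|\Big(\sum_k|V_gf_k|^2\Big)^{1/2}\Big\|_{L^{p,q}_u}
=\lim_n\frac1{v(x_n)}\Big\|\Big(\sum_k|V_g\pi(x_n)f_k|^2\Big)^{1/2}\Big\|_{L^{p,q}_v}.
\]
The second equality holds because the functions $V_gf_k$ decrease rapidly.

\begin{prop}\label{key}
Let $E$ be a solid Banach function space on a manifold $\Omega$, continuously embedded in $L^1_{\rm loc}$. Let $J_n:\X\to E$ and $R_n:E\to\X$ be uniformly bounded operators, with $J_n$ mapping $\Sch$ continuously into $C(\Omega)$. Put $T_n:=J_n\pi(x_n)/v(x_n)$. Suppose that
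\begin{itemize}
\item[(a)] $\|R_nJ_n\pi(x_n)f-\pi(x_n)f\|_\X=o(v(x_n))$ for each $f\in\Sch$;
\item[(b)] there are a character observable $a$, real functions $\varphi_n\in C(\Omega)$, numbers $\varepsilon_n\to0$ and a continuous seminorm $|\cdot|$ on $\Sch$ such that
\[
\|T_naf-\varphi_nT_nf\|_E\le\varepsilon_n|f|\qquad(f\in\Sch).
\]
\end{itemize}
Then $p=2$.

Suppose in addition that $v$ is $N$-invariant, that $E$ is a weighted mixed-norm space with inner exponent $2$ and outer exponent $r$, and that the $\varphi_n$ depend only on the outer variable. (The inner variable may be absent, so that $E=L^r$.) Then $p=q=2$.
\end{prop}

\begin{proof}
1) \emph{The flow preserves square functions.} Pointwise on $\Omega$ we have
\[
\frac{d}{dt}\big(e^{-it\varphi_n}T_nU_tf\big)=ie^{-it\varphi_n}(T_na-\varphi_nT_n)U_tf .
\]
By (b), the curve $(T_na-\varphi_nT_n)U_tf$ is continuous in $E$, with norm at most $\varepsilon_n|U_tf|$. Integrating its modulus, we obtain for fixed $t$ and $f\in\Sch$
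\begin{equation}\label{duh}
\|T_nU_tf-e^{it\varphi_n}T_nf\|_E\to0 .
\end{equation}
Next we apply \eqref{kriv} to $J_nV_g^*$ and $V_gR_n$, and use (a). For given $f_1,\dots,f_K\in\Sch$ and all sufficiently large $n$ this gives
\begin{equation}\label{lim}
\Big\|\Big(\sum_k|T_nf_k|^2\Big)^{1/2}\Big\|_E\asymp\Lambda(f_1,\dots,f_K),
\end{equation}
with constants independent of $K$ and the $f_k$. Since $|e^{it\varphi_n}|=1$, it follows that
\begin{equation}\label{inv}
\Lambda(U_{t_1}f_1,\dots,U_{t_K}f_K)\asymp\Lambda(f_1,\dots,f_K),
\end{equation}
uniformly in $K$, the $t_k$ and the $f_k$. In particular, $\Lambda(U_tf)\asymp\Lambda(f)$.

2) \emph{The observable $a$ commutes with $\A_N$.} Suppose that $[a,c]\ne0$ for some $c\in\A_N$. Then $N\ne G$, so $p\neq q$. By Lemma~\ref{flow} we have $U_t^{-1}cU_t=\sum_{k\le l}t^kc_k$ with $l\ge1$, $c_k\in\A_N$ and $c_l\ne0$. For $f'\in\Sch$,
\[
t^lU_tc_lf'=cU_tf'-\sum_{k<l}t^kU_tc_kf'.
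\]
Let $\Sigma\subset G/N$ be compact. By Lemma~\ref{mult}, \eqref{emb} and \eqref{inv}, the norm $\|1_\Sigma V_g(cU_tf')\|_{L^{p,q}_u}$ is bounded in $t$. So is each $\Lambda(U_tc_kf')$. Hence
\begin{equation}\label{esc}
\|1_\Sigma V_g(U_tc_lf')\|_{L^{p,q}_u}=O(1/|t|).
\end{equation}

Fix $f=c_lf'\neq0$ and $K\geq1$. By \eqref{example} and Lemma~\ref{block} there are $z_k\in N$ such that the vectors $f_k=\pi(z_k)f/u(z_k)$ satisfy $\Lambda(f_k)\asymp1$ and $\Lambda(f_1,\dots,f_K)\asymp K^{1/p}$. Each $f_k$ lies in $c_l\Sch$, because $c_l$ commutes with $\pi(N)$. By \eqref{inv} and \eqref{esc}, the sequences $(uV_gU_mf_k)_m$ are transversal, with uniform constants. Lemma~\ref{block} now yields $m_k$ with $\Lambda(U_{m_1}f_1,\dots,U_{m_K}f_K)\asymp K^{1/q}$. By \eqref{inv} we have $K^{1/p}\asymp K^{1/q}$ for all $K$, contradicting $p\ne q$.

3) \emph{The inner exponent is $2$.} By step 2, $U_t$ commutes with $\A_N$. From \eqref{loc} and \eqref{inv} we get
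\[
\gamma[uV_gU_tg]\le C\jb\cdot^{-M}\sum_i\Lambda(U_tc_ig)\le C_M\jb\cdot^{-M}.
\]
By \eqref{emb} we have $\|V_gU_tg\|_{L^{p,1}_u}\gtrsim\Lambda(U_tg)\asymp1$. By Lemma~\ref{flow}(iii), $U_tg\to0$ weakly as $t\to\infty$, so $V_gU_tg\to0$ locally uniformly. Thus $(uV_gU_mg)_m$ is longitudinal. For suitable $m_k$ we conclude that
\[
K^{1/p}\asymp\Lambda(U_{m_1}g,\dots,U_{m_K}g)\asymp\Lambda(g,\dots,g)=K^{1/2}\Lambda(g).
\]
Hence $p=2$.

4) \emph{The outer exponent.} Assume the additional hypotheses. By Lemma~\ref{flow}(iii) we can choose $L>0$ with $\sum_{k\ne0}|\langle U_{kL}g,g\rangle|\le1/2$. For a trigonometric polynomial $P$ on $\T$, let $f_P:=P(U_L)g$. Schur's test, applied to the Gram matrices of $(U_{kL}g)_k$ and $(U_{kL}cg)_k$, gives
\[
\|f_P\|_2^2\ge\tfrac12\|P\|_{L^2(\T)}^2,\qquad\|cf_P\|_2=\|P(U_L)cg\|_2\le C_c\|P\|_{L^2(\T)}\quad(c\in\A_N).
\]
By \eqref{loc} and Remark~\ref{bump}, it follows that $\Lambda(f_P)\asymp\|P\|_{L^2(\T)}$.

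We apply this to the rotations $P(\zeta\,\cdot)$, $\zeta\in\T$. The corresponding vectors form a compact subset of a finite-dimensional subspace of $\Sch$, on which the limits in step 1 are uniform. So for large $n$, \eqref{duh} and \eqref{lim} give
\[
\|P(\zeta e^{iL\varphi_n})T_ng\|_E\asymp\|P\|_{L^2(\T)}\qquad\text{for all }\zeta\in\T.
\]
Take the $L^r(\T)$-norm in $\zeta$. Since $\varphi_n$ depends only on the outer variable, the left-hand side becomes $\|P\|_{L^r(\T)}\|T_ng\|_E\asymp\|P\|_{L^r(\T)}$. The $L^r$- and $L^2$-norms are thus equivalent on trigonometric polynomials, which forces $r=2$.

Now $E$ is an $L^2$-space, and \eqref{lim} gives $\Lambda(f_1,\dots,f_K)^2\asymp\sum_k\Lambda(f_k)^2$. If $N\neq G$, the transversal sequence \eqref{example} and Lemma~\ref{block} show that $K^{1/q}\asymp K^{1/2}$, so $q=2$. If $N=G$, then $q=p=2$ by \eqref{norm}.
\end{proof}

\section{The Classification of the Coorbit Spaces}\label{class}

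We now prove the main results. The first subsection recovers the action of $\pi$ from the space $\X$. The next two classify the spaces for $p\ne2$ and for $p=2$, and the last one compares them with the classical spaces.

\subsection{Recovering the Action}

\begin{prop}\label{ind}
Suppose that $\X=\Co_\sigma(Y)$ and that one of the following holds:
\begin{itemize}
\item[(i)] $p\ne2$, $Y$ is admissible, and $N':=\{e\}\subset H$;
\item[(ii)] $p=2\ne q$, $v$ is $N$-invariant, and $Y=L^{2,q'}_w(H,N')$.
\end{itemize}
Then there is a continuous surjective homomorphism $\theta:G\to H/N'$ such that $\sigma(y)^{-1}\pi(x)$ commutes with $\A^\sigma_{N'}$ whenever $yN'=\theta(x)$.
\end{prop}

\begin{proof}
Choose the chain $(H_j)$ so that $N'=H_l$ for some $l$. We prove the following statement for $0\le j\le l$ by induction; it is trivial for $j=0$.
\begin{itemize}
\item[$(I_j)$] For each $x\in G$ there is $y\in H$ such that $W=\sigma(y)^{-1}\pi(x)$ commutes with $\B_j$.
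\end{itemize}

1) \emph{Consequences of $(I_j)$.} Since $\B_j$ is invariant under conjugation by $\sigma(H)$, the condition on $y$ is equivalent to
\begin{equation}\label{same}
\pi(x)^{-1}c\,\pi(x)=\sigma(y)^{-1}c\,\sigma(y)\qquad(c\in\B_j).
\end{equation}
For $i\le j$ it follows that $\eta_i(y)$ is the value at $e$ of the polynomial $\Op_\sigma^{-1}(\pi(x)^{-1}B_i\pi(x))$. Hence $\theta_j(x):=yH_j$ is uniquely determined and polynomial in $x$. Every element of this coset satisfies \eqref{same}, and \eqref{same} shows that $\theta_j$ is a homomorphism.

If $\theta_j$ were not onto, some non-zero continuous homomorphism $\chi:H/H_j\to\R$ would vanish on its image, as $H/H_j$ is nilpotent and simply connected. By \eqref{same} the non-scalar operator $\Op_\sigma(\chi)$ would commute with $\pi(G)$, which is impossible. So $(I_l)$ implies the proposition.

2) \emph{A polynomial map.} Assume $(I_{j-1})$ with $j\leq l$, and write $\theta=\theta_{j-1}$. By \eqref{bch},
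\[
\sigma(y)B_j\sigma(y)^{-1}\equiv B_j+\beta(yH_{j-1})\pmod{\C I},
\]
where $\beta$ is a polynomial map from $H/H_{j-1}$ to $\B_{j-1}/\C I$. For $W=\sigma(y)^{-1}\pi(x)$ with $y\in\theta(x)$, the class
\[
b(x):=W^{-1}B_jW\equiv\pi(x)^{-1}\big(B_j+\beta(\theta(x))\big)\pi(x)\pmod{\C I}
\]
therefore depends only on $x$, and it does so polynomially. It is represented by symmetric operators. For the product $xz$ we may use $\sigma(y')^{-1}W\pi(z)$, where $y'\in\theta(z)$. As $W$ commutes with $\B_{j-1}$, we obtain
\begin{equation}\label{cocycle}
b(xz)=\pi(z)^{-1}\big(b(x)+\beta(\theta(z))\big)\pi(z).
\end{equation}

3) \emph{The map $b$ is constant.} Suppose not, and let the symmetric operator $a$ represent its leading coefficient. Then $a$ is not scalar and $s_n\to\infty$. Put $x=x_n$ in \eqref{cocycle}, divide by $s_n$ and let $n\to\infty$. This shows that $a$ is a character observable.

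Choose $y_n\in\theta(x_n)$ and put $W_n=\sigma(y_n)^{-1}\pi(x_n)$. Then
\[
W_n^{-1}B_jW_n=\lambda_nI+s_n(a+e_n),
\]
where $\lambda_n\in\R$ and $e_n\to0$ in a finite-dimensional subspace of $\A$. Apply Lemma~\ref{flag} to $W_nf$, use $c_iW_n=W_nc_i$, and translate by $y_n$. The phase factor produced by the translation is the same in every term. With $\varphi_n(y):=(\eta_j(y_n^{-1}y)-\lambda_n)/s_n$ we arrive at
\[
V^\sigma_g(\pi(x_n)af)-\varphi_nV^\sigma_g(\pi(x_n)f)
=-V^\sigma_g(\pi(x_n)e_nf)+\frac1{s_n}\sum_iV^\sigma_{h_i}(\pi(x_n)c_if).
\]
The maps $V^\sigma_h:\X\to Y$ are bounded. By \eqref{shift}, the norm of the right-hand side in $Y$ is at most
\[
Cv(x_n)\Big(|e_nf|_0+\frac1{s_n}\sum_i|c_if|_0\Big).
\]
So Proposition~\ref{key} applies with $E=Y$, $J_n=V^\sigma_g$ and $R_n=(V_g^\sigma)^*$. In case (i) it gives $p=2$. In case (ii) the function $\varphi_n$ is $N'$-invariant because $j\le l$, and it gives $q=2$. Both conclusions are contradictions.

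4) \emph{The induction step.} We now have $b(x)=b(e)$, that is, $W^{-1}B_jW=B_j+\lambda I$ with $\lambda=\lambda(x,y)\in\R$. The operator $\sigma(\exp\lambda Z_j)$ commutes with $\B_{j-1}$, and
\[
\sigma(\exp\lambda Z_j)B_j\sigma(\exp\lambda Z_j)^{-1}=B_j-\lambda I.
\]
After replacing $y$ by $y\exp(\lambda Z_j)$, the operator $W$ thus commutes with $\B_{j-1}$ and with $B_j$. By Lemma~\ref{flag} it commutes with $\B_j$, which is $(I_j)$.
\end{proof}

\subsection{The Case $p\neq2$}

If $\G_\pi=\G_\sigma$, the relation $\pi(x)\in\T\,\sigma(\theta(x))$ defines an isomorphism $\theta:G\to H$, which we call \emph{canonical}. Here is our main theorem.

\begin{thm}\label{main}
Let $\pi$ and $\sigma$ be polynomial representations on $L^2(\R^d)$, and let $p\ne2$.
\begin{itemize}
\item[(i)] If $\Co_\pi(L^{p,q}_v(G,N))=\Co_\sigma(Y)$ for some admissible space $Y$, then $\G_\pi=\G_\sigma$. In particular, $\tilde G/\ker\pi\cong\tilde H/\ker\sigma$.
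\item[(ii)] With the normalisation \eqref{norm} on both sides, we have
\[
\Co_\pi(L^{p,q}_v(G,N))=\Co_\sigma(L^{p',q'}_w(H,N'))
\]
if and only if $\G_\pi=\G_\sigma$, $(p,q)=(p',q')$, and the canonical isomorphism satisfies $\theta(N)=N'$ and $v\asymp w\circ\theta$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Proposition~\ref{ind} provides a surjection $\theta:G\to H$ such that the unitary operator $\sigma(\theta(x))^{-1}\pi(x)$ commutes with $\A$. It then commutes with all translations and modulations, so it is scalar. Hence $\T\,\pi(G)=\T\,\sigma(H)$.

(ii) If $\G_\pi=\G_\sigma$, then $|V_gf|=|V^\sigma_gf|\circ\theta$, so the conditions are sufficient. Conversely, suppose that the spaces are equal. By (i) we may identify $G$ with $H$ and $\pi$ with $\sigma$, and \eqref{shift} gives $v\asymp w$. For $z\ne e$ we compare \eqref{expo} for the two norms by means of \eqref{sqeq}, choosing the $m_k$ to increase fast enough for both. It follows that the function equal to $p$ on $N\setminus\{e\}$ and to $q$ off $N$ coincides with the analogous function for $(N',p',q')$. A proper connected subgroup is nowhere dense, so by \eqref{norm} this function determines $N$, $p$ and $q$.
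\end{proof}

\subsection{The Case $p=2$}

When the inner exponent is $2$, the space only determines what happens modulo $N$.

\begin{thm}\label{two}
Let $q\ne2$, $\X=\Co_\pi(L^{2,q}_v(G,N))$ and $\X_1=\Co_\sigma(L^{p',q'}_w(H,N'))$. If $\X=\X_1$, then $p'=2\ne q'$.

Suppose that $p'=2\neq q'$, that $v$ is $N$-invariant and that $w$ is $N'$-invariant. Then $\X=\X_1$ if and only if $q=q'$, $\A_N=\A^\sigma_{N'}$, and there is an isomorphism $\theta:G/N\to H/N'$ such that $v\asymp w\circ\theta$ and
\[
\pi(x)^{-1}c\,\pi(x)=\sigma(y)^{-1}c\,\sigma(y)\qquad\text{whenever }c\in\A_N,\ \dot y=\theta(\dot x).
\]
\end{thm}

\begin{proof}
Let $\X=\X_1$. Theorem~\ref{main}, with the roles exchanged, excludes $p'\ne2$. If $p'=q'=2$, the right-hand side of \eqref{sqeq} is $(\sum_k\|f_k\|_{\X_1}^2)^{1/2}$, which contradicts \eqref{expo} for $z\notin N$. This proves the first assertion.

Both directions of the second assertion use the following estimate. Suppose that $W=\sigma(y)^{-1}\pi(x)$ commutes with $\A^\sigma_{N'}$. Applying \eqref{loc} for $\sigma$ to $Wf$, we find $c_i\in\A^\sigma_{N'}$, depending only on $M$, with
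\begin{equation}\label{offdiag}
\gamma[V^\sigma_g\pi(x)f](\dot y\dot z)=\gamma[V^\sigma_gWf](\dot z)\le C_M\jb{\dot z}^{-M}\sum_i\|c_if\|_2 .
\end{equation}

\emph{Necessity.} Let $\theta:G\to H/N'$ be given by Proposition~\ref{ind}. For $f=g$ the function of $\dot z$ in \eqref{offdiag} has $L^2$-norm $1$. By Remark~\ref{bump} we get $\|\pi(x)g\|_{\X_1}\asymp w(\theta(x))$, and so $v\asymp w\circ\theta$.

Let $z\ne e$, and let $f_k$ be as in \eqref{expo}. If $\theta(z)\ne e$, then \eqref{offdiag} shows that $(w\,V^\sigma_g\pi(z^m)g/v(z^m))_m$ is transversal. The square function of the $V_g^\sigma f_k$ then has norm $\asymp K^{1/q'}$ in $L^{2,q'}_w$. If $\theta(z)=e$, its fibre norm is $(\sum_k\gamma[V^\sigma_gf_k]^2)^{1/2}$. Remark~\ref{bump} applies to $K^{-1/2}$ times this function, so the norm is $\asymp K^{1/2}$.

We compare this with \eqref{expo} by means of \eqref{sqeq}. Since $q,q'\ne2$, we obtain $\ker\theta=N$ and $q=q'$. Thus $\theta$ induces an isomorphism $G/N\to H/N'$, and $\pi(N)$ commutes with $\A^\sigma_{N'}$. This means that $\A^\sigma_{N'}\subset\A_N$, and the reverse inclusion follows by symmetry. The remaining identity is \eqref{same}.

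\emph{Sufficiency.} Let $f\in\X$, $F=V_gf$ and $\gamma=\gamma[F]$. Choose $0\le\kappa\in C_c(G/N)$ with integral $1$, and a smooth section $\dot x\mapsto x$. Then, weakly in $\Sch'$,
\[
f=\int_{G/N}V_g^*\big(\kappa(\dot x^{-1}\cdot)F\big)\,d\dot x=\int_{G/N}\pi(x)V_g^*F_x\,d\dot x,
\]
where $|F_x(z)|=\kappa(\dot z)|F(xz)|$. Dualise the first expansion in Lemma~\ref{mult}. Since polynomials on $G/N$ are bounded on $\operatorname{supp}\kappa$, this gives $\|cV_g^*F_x\|_2\le C_c\|F_x\|_2$ for $c\in\A_N$. By \eqref{emb} we have $\|F_x\|_2\le(\gamma*k)(\dot x)$ with a rapidly decreasing function $k$. Now \eqref{offdiag} and Minkowski's inequality yield
\[
\gamma[V^\sigma_gf]\circ\theta\le C_M\,\gamma*k*\jb\cdot^{-M}
\]
for all $M$. The weighted Young inequality shows that $f\in\X_1$. The reverse inclusion follows by symmetry.
\end{proof}

\begin{rem}\label{sharp}
(1) The hypothesis $p\ne2$ in Theorem~\ref{main} is needed even if $q\neq 2$. The group $G_{5,3}$ of \cite{Gr21} acts on $L^2(\R^2)$, up to scalars, by
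\[
f(s,t)\mapsto e^{2\pi i(x_4s-x_2t+x_4t^2/2)}f(s-x_3,t-x_5).
\]
Let $N=\{x_3=x_5=0\}$. Then $\A_N$ consists of the multiplications by polynomials, and $G/N$ acts on it by translations. The same is true for the Schr\"odinger representation and its subgroup of modulations. By Theorem~\ref{two} the two coorbits of $L^{2,q}$ coincide, although only one of the phase spaces is Abelian.

(2) For arbitrary realisations Gr\"ochenig's suggestion fails, even if the smooth vectors agree. A Wilson basis of $L^2(\R^d)$ with a Schwartz window identifies $M^p(\R^d)$ with $\ell^p$, and $\Sch$ with the rapidly decreasing sequences \cite{FGW}, \cite[\S12.3]{Gr01}. Enumerate such bases for $d=1$ and $d=2$ by increasing size of the index, and match them. The resulting unitary operator maps $\Sch(\R)$ onto $\Sch(\R^2)$, and $M^p(\R)$ onto $M^p(\R^2)$ for all $p$. Transporting the Schr\"odinger representation with it, we obtain representations of the Heisenberg groups of dimensions $3$ and $5$ with the same coorbits of $L^p$.
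\end{rem}

\subsection{The Novelty of the Spaces}

It remains to compare $\X$ with the Besov spaces. We say that $\X$ equals a homogeneous Besov space if passing to classes modulo polynomials maps $\X$ bijectively onto it.

\begin{thm}\label{besov}
Suppose that $p\ne2$, or that $p=2\ne q$ and $v$ is $N$-invariant. Then $\Co_\pi(L^{p,q}_v(G,N))$ is different from $B^{r_1,r_2}_\tau(\R^d)$ and from $\dot B^{r_1,r_2}_\tau(\R^d)$ for all $r_1,r_2\in[1,\infty]$ and $\tau\in\R$.
\end{thm}

\begin{proof}
Suppose that $\X$ is one of these spaces. We use two standard properties of them \cite[\S\S2.3, 5.2]{Tr}. For $\mu\ge1$ and functions with spectrum in $\{\mu/4\le|\xi|\le2\mu\}$, the norm is equivalent to $\mu^\tau\|\cdot\|_{r_1}$, uniformly in $\mu$. Fourier multipliers with $|\partial^\alpha m(\xi)|\le C_\alpha(1+|\xi|)^{-|\alpha|}$ are bounded, with norm controlled by finitely many $C_\alpha$.

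Let $D_j=-i\partial_j$. The polynomial map $x\mapsto(\pi(x)^{-1}D_j\pi(x))_{j\le d}$ is not constant. By Lemma~\ref{generic} its leading coefficient is invariant under conjugation by $\pi(G)$, so its components are real scalars. Hence there are a unit vector $\omega\in\R^d$ and numbers $\mu_n\to\infty$ such that
\[
\pi(x_n)^{-1}D_j\pi(x_n)=\mu_n(\omega_jI+e_{n,j}),
\]
where $e_{n,j}\to0$ in a finite-dimensional subspace of $\A$. Choose $\phi\in C_c^\infty(B(\omega,1/2))$ equal to $1$ near $\omega$, and $\tilde\phi\in C_c^\infty(B(\omega,3/4))$ equal to $1$ on $\operatorname{supp}\phi$. With $E=L^{r_1}(\R^d)$, the operators
\[
J_n=\mu_n^\tau\,\phi(D/\mu_n):\X\to E,\qquad R_n=\mu_n^{-\tau}\,\tilde\phi(D/\mu_n):E\to\X
\]
are uniformly bounded. Let $m_j(\xi)=(1-\phi(\xi))(\xi_j-\omega_j)/|\xi-\omega|^2$. The multipliers $m_j(D/\mu_n)$ are uniformly bounded on $\X$, and
\[
\pi(x_n)f-R_nJ_n\pi(x_n)f=\sum_jm_j(D/\mu_n)\,\pi(x_n)e_{n,j}f .
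\]
Together with \eqref{shift}, this gives hypothesis (a) of Proposition~\ref{key}.

Let $Q$ be multiplication by the first coordinate $t_1$ of $\R^d$. The map $x\mapsto\pi(x)^{-1}Q\pi(x)$ is non-zero modulo scalars. By Lemma~\ref{generic} its leading coefficient modulo scalars is represented by a character observable $a$, and
\[
\pi(x_n)^{-1}Q\pi(x_n)=\lambda_nI+s_n(a+e_n),\qquad \lambda_n\in\R,\quad s_n\ge1,\quad e_n\to0 .
\]
With $\varphi_n(t)=(t_1-\lambda_n)/s_n$ we obtain
\[
J_n\pi(x_n)af-\varphi_nJ_n\pi(x_n)f=-J_n\pi(x_n)e_nf+s_n^{-1}[J_n,Q]\pi(x_n)f .
\]
The commutator $[J_n,Q]=-i\mu_n^{\tau-1}(\partial_1\phi)(D/\mu_n)$ has norm $O(1/\mu_n)$ from $\X$ to $E$. Hence (b) holds as well. Proposition~\ref{key} gives $p=2$, and also $q=2$ if $v$ is $N$-invariant. This contradicts the hypothesis.
\end{proof}

We can now say exactly which representations give new spaces. Let $\rho$ be the Schr\"odinger representation on $L^2(\R^d)$. By a \emph{general modulation space} we mean any space $\Co_\rho(Y)$ with $Y$ admissible.

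\begin{cor}
Let $p\ne2$. Then $\Co_\pi(L^{p,q}_v(G,N))$ is a general modulation space if and only if $\G_\pi$ is the group of time-frequency shifts and their unimodular multiples. In particular, it is neither a general modulation space nor a Besov space if $G$ is not Abelian.
\end{cor}

\begin{proof}
Necessity is Theorem~\ref{main}(i). For sufficiency, transport $L^{p,q}_v$ by the canonical isomorphism. The last statement also uses Theorem~\ref{besov}.
\end{proof}

For the spaces $E^{p,q}_s(\R^{2n+1})$ of \cite{FRR}, the phase space $\R^{2n+1}\rtimes\mathbf H_n$ is not Abelian. If $p\ne q$, the weight is $N$-invariant and $G/N=\mathbf H_n$ is not Abelian either. Theorems~\ref{main}, \ref{two} and \ref{besov} therefore contain \cite[Thm.~7.6]{FRR} for all $(p,q)\ne(2,2)$.

Our last consequence is of Beurling-Helson type. For modulation spaces, changes of variables were studied in \cite{Ok} and metaplectic operators in \cite{FS}.

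\begin{cor}
Let $p\ne2$, and let $U$ be a unitary operator with $U\Sch=\Sch$ and $U\A U^{-1}=\A$. Then $U$ maps $\Co_\pi(L^p)$ onto itself if and only if $U\G_\pi U^{-1}=\G_\pi$.
\end{cor}

\begin{proof}
The representation $\sigma=U\pi U^{-1}$ is polynomial, and $\Co_\sigma(L^p)=U\,\Co_\pi(L^p)$. Apply Theorem~\ref{main}(ii).
\end{proof}

\end{document}
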